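\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{{\it Example}}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\gl{\mathfrak{gl}}
\def\SL{{\rm SL}}
\def\F{{\cal F}}
\def\T{{\rm T}}
\def\a{\alpha}
\def\phi{\varphi}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\gdeg}{gdeg}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Gauss-Bonnet theorem for equivariant sheaves on reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of V.~Kiritchenko's Gauss-Bonnet formula \cite{Kir}. We derive it from Kashiwara's index theorem by one linear homotopy of $1$-forms. The case of a torus is not assumed, and is proved along with the general case.

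Throughout, $G$ is a complex reductive group, not necessarily connected. Constructible complexes are bounded, have coefficients in $\C$, and are constructible for a finite algebraic stratification. For an irreducible closed subvariety $X\subset G$, we write $\T^*_XG$ for its conormal variety, that is, the closure of the set of covectors conormal to $X$ at smooth points. The {\em Gaussian degree} $\gdeg(X)$ counts the smooth points of $X$ at which a generic left-invariant $1$-form is conormal to $X$.

\begin{thm}[Kiritchenko]\label{main}
Let $\F$ be a constructible complex on $G$, equivariant with respect to conjugation, with characteristic cycle $CC(\F)=\sum c_\a\T^*_{X_\a}G$. Then
$$\chi(G,\F)=\sum c_\a\gdeg(X_\a).$$
\end{thm}

As in \cite{Kir}, the constant sheaf on a smooth closed subvariety $X$ has characteristic cycle $(-1)^{\dim X}\T^*_XG$. With this normalization, perverse sheaves have effective characteristic cycles \cite{Ginz}, and one obtains the main application in \cite{Kir}.

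\begin{cor}\label{perv}
Every conjugation-equivariant perverse sheaf $\F$ on $G$ satisfies $\chi(G,\F)\ge0$.
\end{cor}

For tori, Corollary \ref{perv} is due to F.~Loeser and C.~Sabbah \cite{LS} (see also \cite{GL}), and Theorem \ref{main} to J.~Franecki and M.~Kapranov \cite{FK}. Other approaches for subvarieties of tori were found by J.~Huh \cite{Huh} and A.~Esterov \cite{Est}. For reductive groups, A.~Braverman \cite{Brav} obtained a special case of Corollary \ref{perv}, and R.~Bezrukavnikov and A.~Yom Din \cite{BY} deduced the corollary from the torus case by parabolic restriction. These two papers concern the inequality rather than the formula.

The only earlier proof of Theorem \ref{main} that we know is the original one. It compares three invariants on $G$ and on a maximal torus: Euler characteristics, Gaussian degrees and the multiplicities $c_\a$. The last comparison requires special stratifications, invariant normal slices, complex links and the Dubson-Kashiwara formula. The proof then invokes \cite{FK}, which combines Kashiwara's index theorem on a compactification with Ginzburg's theorem on the characteristic cycle of an open direct image. Of these tools we keep only the index theorem, in its standard form for an exhaustion function.

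Our argument runs as follows. Realize $G$ by matrices and put $\phi(x)=\log\|x\|$. The left side of the formula is the intersection number of $CC(\F)$ with the graph of $d\phi$. The right side is its intersection number with the graph of a generic left-invariant form, and we choose this form to be given by a {\em skew-Hermitian} matrix $S$. We join the two forms by a segment and check that no intersection point escapes to infinity. In section \ref{s.norm} we show that after the initial moment these points commute with $S$. On the centralizer of $S$, the real part of the invariant form measures only changes of angles. In section \ref{s.comp} we deduce that $\phi$ stays bounded, because a semialgebraic curve can wind only a finite amount. Section \ref{s.proof} concludes the proof.

Several ingredients are borrowed. The trace pairing and the computation in Lemma \ref{comm} come from \cite{Kir}, Section 4. Studying the norm along orbits is the method of G.~Kempf and L.~Ness \cite{KN}, and Lemma \ref{split} is a variant of the familiar fact that the critical points of the norm on a conjugacy class are normal matrices. Controlling intersections with a conic Lagrangian variety by the vanishing of the canonical $1$-form along a curve is a standard microlocal device (\cite{KS}, Chapter VIII). The closest use of it that we know is by L.~Wu and P.~Zhou (\cite{WZ}, Section 8), who combine it with the same form of Kashiwara's theorem to prove a logarithmic index formula.

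\section{Preliminaries}

\subsection{Matrices and covectors}

Fix a closed embedding $G\subset\SL_N(\C)$ under which a maximal compact subgroup of $G$ consists of unitary matrices. That subgroup is Zariski dense, so $G$ and its Lie algebra $\g$ are stable under the conjugate transpose $x\mapsto x^*$. Hence the skew-Hermitian elements of $\g$ are a real form of $\g$, and in particular they are Zariski dense in it. Put $\|x\|^2=\Tr(x^*x)$. Since $G$ is closed in the space of all matrices, closed bounded subsets of $G$ are compact.

The form $\Tr(Y_1Y_2)$ is nondegenerate on $\g$, as $\Tr(Y^*Y)>0$ for $Y\ne0$. We identify $\T^*G$ with $G\times\g$ by assigning to $(x,\xi)$ the covector
$$v\mapsto\Tr(\xi x^{-1}v),\qquad v\in\T_xG.$$
Taking real parts identifies $\T^*G$ with the real cotangent bundle as well. Thus $1$-forms are maps $G\to\g$, and left-invariant forms are constant maps.

\subsection{Characteristic cycles and the index theorem}\label{ss.index}

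Let $\F$ be a constructible complex on $G$, and let $\Lambda\subset\T^*G$ be its microsupport (\cite{KS}, Chapters VIII and IX). It is a finite union of distinct conormal varieties $\T^*_{X_\a}G$, and $CC(\F)=\sum c_\a\T^*_{X_\a}G$, where we allow $c_\a=0$. Moreover, $\Lambda$ lies in the union of the conormal bundles to the strata of a finite algebraic Whitney stratification adapted to $\F$.

Put $n=\dim G$ and give all complex varieties their complex orientations. The cycle $CC(\F)$ is dual to a class in $H^{2n}(\T^*G,\T^*G\setminus\Lambda)$. Let $\sigma$ be a continuous $1$-form whose graph meets $\Lambda$ only over a compact set $C\subset G$. Pulling the class back to $H^{2n}(G,G\setminus C)$ and integrating over $G$, we get the {\em intersection number} $I(\sigma)$ of the graph with $CC(\F)$. If one compact set $C$ serves for a whole continuous family $\sigma_t$, $t\in[0,1]$, then
\begin{equation}\label{homot}
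I(\sigma_0)=I(\sigma_1),
\end{equation}
because $\sigma_0$ and $\sigma_1$ are homotopic maps of pairs $(G,G\setminus C)\to(\T^*G,\T^*G\setminus\Lambda)$.

\begin{thm}[Kashiwara]\label{index}
Let $\phi:G\to\R$ be a real analytic function such that all the sets $\{\phi\le r\}$ are compact. If the graph of $d\phi$ meets $\Lambda$ in a compact set, then $\chi(G,\F)=I(d\phi)$.
\end{thm}

See \cite{Kash} or \cite{KS}, Theorem 9.5.3, and see \cite{Sch} for the passage between real and complex cotangent bundles. The theorem holds on any complex manifold and makes no use of the group structure. It is the sheaf version of the Morse count: a nondegenerate critical point of index $m$ of $\phi$ on a smooth subvariety $X$ is a point where $d\phi$ meets the cycle $(-1)^{\dim X}\T^*_XG$ with sign $(-1)^m$.

\subsection{Gaussian degree}\label{ss.gauss}

Let $\pi:\Lambda\to\g$ be the projection $(x,\xi)\mapsto\xi$. Its fiber over $S$ is the intersection of $\Lambda$ with the graph of the left-invariant form $S$. Each component of $\Lambda$ has dimension $n=\dim\g$. By generic finiteness and generic smoothness, there is a dense Zariski open set $U\subset\g$ such that
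\begin{equation}\label{cover}
\pi^{-1}(U)\to U\ \mbox{ is a finite unramified covering (possibly empty).}
\end{equation}
Exactly $\gdeg(X_\a)$ of its sheets lie in $\T^*_{X_\a}G$, since the part of $\T^*_{X_\a}G$ over the singular locus of $X_\a$ has dimension less than $n$ and misses the generic fiber. For $S\in U$, the complex submanifold $G\times\{S\}$ meets $\Lambda$ transversally at finitely many smooth points (compare \cite{FK}, Proposition 2.2). Therefore
\begin{equation}\label{count}
I(S)=\sum c_\a\gdeg(X_\a)\qquad\mbox{for }S\in U.
\end{equation}

\subsection{Semialgebraic curves}\label{ss.curves}

We use two basic facts of real algebraic geometry \cite{BCR}. First, an unbounded semialgebraic subset of $\R^m$ contains a semialgebraic curve $\gamma(s)$, $s\ge s_0$, that tends to infinity as $s\to\infty$. This is the curve selection lemma, applied after an inversion. Second, a real semialgebraic function of $s$ is, for large $s$, smooth with semialgebraic derivative and of constant sign (positive, negative or zero). In particular, it is eventually monotone.

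\section{The norm function and the adjoint action}\label{s.norm}

From now on $\F$ is equivariant with respect to conjugation. This assumption enters only through the next lemma.

\begin{lemma}\label{comm}
If $(x,\xi)\in\Lambda$, then $x$ commutes with $\xi$.
\end{lemma}

\begin{proof}
Conjugation preserves $\Lambda$, so the identity component of $G$ preserves each irreducible component of $\Lambda$, and hence each $X_\a$. Let $\xi$ be conormal to $X_\a$ at a smooth point $x$. For every $Y\in\g$ the vector $Yx-xY$ is tangent to $X_\a$, so
$$0=\Tr\big(\xi x^{-1}(Yx-xY)\big)=\Tr\big((x\xi x^{-1}-\xi)Y\big).$$
Thus $x\xi x^{-1}=\xi$. Such pairs $(x,\xi)$ are dense in $\Lambda$.
\end{proof}

The function $\phi(x)=\log\|x\|$ is real analytic on $G$ and has compact sublevel sets. To compute its differential, let $\pr:\gl_N\to\g$ be the orthogonal projection for the Hermitian product $\Tr(Y_1^*Y_2)$. Since $\g$ is stable under $*$, the kernel of $\pr$ is also the orthogonal complement to $\g$ for the form $\Tr(Y_1Y_2)$. Hence $\pr$ commutes with $*$ and with conjugation by $G$. For $Y\in\g$ we have $d_x\phi(xY)=\re\Tr(x^*xY)/\|x\|^2$, so the form $d\phi$ is the map
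$$P:G\to\g,\qquad P(x)=\frac{\pr(x^*x)}{\|x\|^2}.$$
Note that $\|P(x)\|\le1$, and that both $P(x)$ and $xP(x)x^{-1}=\pr(xx^*)/\|x\|^2$ are Hermitian.

\begin{lemma}\label{split}
Let $S$ be skew-Hermitian and $0<t<1$. If $x\in G$ commutes with $\xi=(1-t)P(x)+tS$, then $x$ commutes with $S$.
\end{lemma}

\begin{proof}
Write $P=P(x)$ and $Q=xPx^{-1}$. Since $x$ commutes with $\xi$, we have $\Tr(\xi Q)=\Tr(\xi P)$. As $P$ and $Q$ are Hermitian, $\Tr(PQ)$ and $\Tr(P^2)$ are real, while $\Tr(SQ)$ and $\Tr(SP)$ are purely imaginary. Taking real parts gives $\Tr(PQ)=\Tr(P^2)$. Also $\Tr(Q^2)=\Tr(P^2)$, so
$$\|P-Q\|^2=\Tr(P^2)-2\Tr(PQ)+\Tr(Q^2)=0.$$
Thus $x$ commutes with $P$, and therefore with $S$.
\end{proof}

\section{Compactness of the intersection}\label{s.comp}

Fix a skew-Hermitian element $S$ of the set $U$ from subsection \ref{ss.gauss}. It exists because the skew-Hermitian elements are Zariski dense in $\g$. Consider the $1$-forms
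$$\sigma_t(x)=(1-t)P(x)+tS,\qquad t\in[0,1].$$

\begin{prop}\label{compact}
The set $Z=\{(t,x)\in[0,1]\times G:\ (x,\sigma_t(x))\in\Lambda\}$ is compact.
\end{prop}

\begin{proof}
The set $Z$ is closed and semialgebraic. If it is not compact, it contains a semialgebraic curve $(t(s),x(s))$ with $\phi(x(s))\to\infty$ as $s\to\infty$. We use subsection \ref{ss.curves} freely, and all assertions below refer to sufficiently large $s$. Put $\xi(s)=\sigma_{t(s)}(x(s))$.

The function $t(s)$ is monotone, so it has a limit. Suppose that the limit is $1$. Since $P$ is bounded, $\xi(s)$ then tends to $S$, and so lies in a compact neighborhood $B\subset U$ of $S$. By (\ref{cover}) the set $\pi^{-1}(B)$ is compact. It contains $(x(s),\xi(s))$, which is impossible. Hence the limit is less than $1$, and $t/(1-t)$ is bounded.

The semialgebraic curve $x(s)$ stays in a single stratum of the stratification from subsection \ref{ss.index}, and $\xi(s)$ is conormal to that stratum. Thus $\Tr(\xi x^{-1}x')=0$, where the prime denotes $d/ds$. The real part of this equation reads
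\begin{equation}\label{ode}
\frac{d}{ds}\,\phi(x(s))=-\frac{t}{1-t}\,\re\Tr(Sx^{-1}x').
\end{equation}
We will show that the right side is absolutely integrable near $s=\infty$, which contradicts $\phi(x(s))\to\infty$.

This is clear if $t(s)$ vanishes identically. Otherwise $0<t(s)<1$, and $x(s)$ commutes with $S$ by Lemmas \ref{comm} and \ref{split}. Decompose $\C^N=\bigoplus V_j$ into the eigenspaces of $S$, with eigenvalues $i\lambda_j$, $\lambda_j\in\R$. Then $x(s)$ preserves each $V_j$. Put $z_j(s)=\det(x(s)|_{V_j})\ne0$, and let $\theta_j(s)$ be a continuous argument of $z_j(s)$. We get
$$\re\Tr(Sx^{-1}x')=\re\sum_j i\lambda_j\frac{z_j'}{z_j}=-\sum_j\lambda_j\theta_j'.$$
The functions $\re z_j$, $\im z_j$ and $\theta_j'=\im(z_j'/z_j)$ are semialgebraic, so they have constant signs on some ray $s\ge s_1$. On this ray $z_j$ stays in one closed quadrant and $\theta_j$ is monotone. Hence
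$$\int_{s_1}^\infty|\theta_j'|\,ds<\infty.$$
Since $t/(1-t)$ is bounded, the right side of (\ref{ode}) is absolutely integrable, as claimed.
\end{proof}

\begin{example}\em
Without equivariance the proposition fails. Let $\F$ be the constant sheaf on the subgroup $X=\left\{\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)\right\}$ of $\SL_2(\C)$, a counterexample to the formula of the kind noted in \cite{FK}. The restriction of $\sigma_t$ to $X$ is
$$\Big((1-t)\frac{\bar u}{2+|u|^2}+tS_{21}\Big)du.$$
For $S_{21}\ne0$, one of its zeros goes to infinity as $t\to0$. This accounts for the discrepancy between $\chi(X)=1$ and $\gdeg(X)=0$.
\end{example}

\section{Proof of Theorem \ref{main}}\label{s.proof}

By Proposition \ref{compact}, the graphs of all the forms $\sigma_t$ meet $\Lambda$ only over one compact subset of $G$. In particular, Theorem \ref{index} applies to $\phi$, since $d\phi=\sigma_0$. At the other end we have $\sigma_1=S\in U$. By (\ref{homot}) and (\ref{count}),
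$$\chi(G,\F)=I(\sigma_0)=I(\sigma_1)=\sum c_\a\gdeg(X_\a).\eqno\square$$

\end{document}
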